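\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{estimator}{Estimator}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\mut}{\widetilde{\mu}}
\newcommand{\cP}{\mathcal{P}}

\title{Sharp rates for entangled location estimation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a common center from $n$ independent observations in $\R^d$, each drawn from its own unknown radially symmetric distribution. For $d\ge3$, we give an estimator without tuning parameters whose error is $O\big((d/\sum_{i\ge2}\sigma_{(i)}^{-2})^{1/2}\big)$, where $\sigma_{(1)}^2\le\dots\le\sigma_{(n)}^2$ are the marginal variances. Apart from the omitted first term, this is the optimal error for Gaussian data with known variances. The bound has no logarithmic factors, needs neither unimodality nor tail conditions, and can be attained in polynomial time. We show that no such bound holds for $d\le2$. More precisely, suppose the distributions are unimodal and $m\ge C\log n$ of them have median radius at most one. We determine the minimax error up to absolute constants. It is $m^{-1/2}$ for $d\ge3$ and $m^{-1/2}\log^{1/4}(en/m)$ for $d=2$. For $d=1$, with $\xi=\sqrt n/m^2$, it is $\xi^{1/3}$ when $\xi\le1$ and $\xi\log(e\xi)$ when $\xi\ge1$. The lower bounds hold already for Gaussian data.
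\end{abstract}

\section{Introduction}

Data pooled from many sources often measure the same quantity with very different precision. If each source contributes a single observation, its precision cannot be estimated separately. It is then unclear how closely one can approach the inverse-variance weighted mean that would be used if the precisions were known.

Chierichetti et al.~\cite{CDKL} studied this problem for observations $X_i\sim N(\mu,\sigma_i^2I_d)$. They showed that unknown variances can cost a polynomial factor when $d=1$. For $d=\Omega(\log n)$, they attained the known-variance rate with the smallest variance left out. Pensia, Jog, and Loh~\cite{PJL} allowed arbitrary radially symmetric, unimodal distributions. Their hybrid of the median and the shorth has error $O(\sqrt d\,n^{1/(2d)}\sigma_{(Cd\log n)})$. They asked whether the factor $n^{1/(2d)}$ is needed for $d\ge2$, and for which collections of variances their estimator is optimal.

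Later work has largely used the subset-of-signals model of Liang and Yuan~\cite{LY}, in which $m$ of the $n$ variances are at most one. For Gaussian data in one dimension, Liang and Yuan proved lower bounds of order $\sqrt n/m^2$ for $\log n\lesssim m\lesssim n^{1/4}$ and $(n/m^4)^{1/6}$ for $n^{1/4}\lesssim m\lesssim n^{1-\epsilon}$. Following work of Devroye et al.~\cite{DLLZ}, Compton and Valiant~\cite{CV} matched these bounds up to polylogarithmic factors. They also showed that the known-variance rate, again without the smallest variance, is attainable up to polylogarithmic factors for spherical Gaussians as soon as $d=2$. Their paper is the closest to ours.

Han, Shetty, and Shkrob~\cite{HSS} obtained the univariate rates, and instance-dependent bounds, by empirical Bayes. Diakonikolas et al.~\cite{DKLP} treated non-spherical Gaussians, and Compton and Schramm~\cite{CS} treated regression with symmetric unimodal noise. All of these results lose polylogarithmic factors, as does the instance-wise result of \cite{CV2} for mixtures of log-concave laws. Wang and Gao~\cite{WG} avoid such a loss for i.i.d.\ univariate data with a monotone hazard rate, a condition that heterogeneous mixtures generally violate.

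We remove the logarithmic gaps for the class of distributions considered in \cite{PJL}. Some of the logarithms turn out to be necessary, and the dimension at which unknown variances cost only a constant is three. Our contributions are as follows:
\begin{itemize}
\item For every $d\ge3$, we attain the known-variance rate, without the smallest variance, up to an absolute constant (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Only radial symmetry is assumed. We also obtain sub-Gaussian deviations, and a mean squared error bound with no condition on the largest variances.
\item For $d\in\{1,2\}$, we construct hybrid estimators whose error has the exact minimax order (Theorem~\ref{thm:hybrid}).
\item We prove matching lower bounds for Gaussian data (Theorem~\ref{thm:lower}). These improve the known lower bounds by unbounded factors for $d=2$, and for $d=1$ with $m=o(n^{1/4})$.
\item We give a polynomial-time version of the estimator for $d\ge3$ (Theorem~\ref{thm:comp}).
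\end{itemize}
Table~\ref{tab} summarizes the minimax rates.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Regime & Earlier lower bound & Earlier upper bound & Rate $\varepsilon_d(n,m)$\\
\midrule
$d=1$, $m\le n^{1/4}$ & $\xi$ & $\widetilde O(\xi)$ & $\xi\log(e\xi)$\\
$d=1$, $m>n^{1/4}$ & $\xi^{1/3}$ & $\widetilde O(\xi^{1/3})$ & $\xi^{1/3}$\\
$d=2$ & $m^{-1/2}$ & $\widetilde O(m^{-1/2})$ & $m^{-1/2}\log^{1/4}(en/m)$\\
$d\ge3$ & $m^{-1/2}$ & $\widetilde O(m^{-1/2})$ & $m^{-1/2}$\\
\bottomrule
\end{tabular}
\caption{Minimax error when $m\ge C\log(en)$ observations have median radius at most one, with $\xi=\sqrt n/m^2$. The earlier bounds shown are for Gaussian data \cite{LY,CV}; in the last row, the logarithms were known to be unnecessary for Gaussians with $d=\Omega(\log n)$ \cite{CDKL}. The last column defines $\varepsilon_d(n,m)$. It is the rate both for Gaussians and for all radially symmetric, unimodal distributions.}
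\label{tab}
\end{table}

Section~\ref{sec:setup} introduces the model and the basic estimator, which is analyzed in Section~\ref{sec:multi}. Section~\ref{sec:hybrid} treats dimensions one and two. Section~\ref{sec:minimax} contains the lower bounds, and Section~\ref{sec:comp} concerns computation. Proofs are in the appendices.

\textbf{Notation:} We write $\|\cdot\|$ for the Euclidean norm, $B_t$ for the ball of radius $t$ about the origin, and $v_d$ for the volume of $B_1$. The letters $C$ and $c$ denote positive absolute constants that may change between occurrences. Logarithms are natural, and $\widetilde O$ hides powers of $\log n$. Estimators may be randomized.

\section{Problem setup}\label{sec:setup}

We observe independent $X_i\sim P_i$, $1\le i\le n$, with $n\ge2$. Each $P_i$ has a density that depends on $x$ only through $\|x-\mu\|$. Equivalently,
\[
X_i=\mu+R_iU_i,
\]
where $R_i=\|X_i-\mu\|$ and the $U_i$ are i.i.d.\ uniform on the unit sphere, independent of $R=(R_1,\dots,R_n)$. We call $P_i$ \emph{unimodal} if its density is nonincreasing in $\|x-\mu\|$.

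Let $s_i$ be the median of $R_i$, and let $\sigma_i^2=\E R_i^2/d\in(0,\infty]$. Parenthesized subscripts denote increasing order, and
\[
W_k=\sum_{i\ge k}\sigma_{(i)}^{-2}.
\]
For Gaussian data with known variances, the optimal mean squared error is $d/W_1$.

The class $\cP_d(n,m)$ consists of all collections of radially symmetric, unimodal distributions with a common center and $s_{(m)}\le1$. An observation with $s_i\le1$ is called a \emph{signal}. Throughout,
\[
\xi=\sqrt n/m^2,\qquad \ell=\log(en/m).
\]

\subsection{Estimators}

Let $D_i(\theta)=\|X_i-\theta\|$, and let $D_{(2)}(\theta)$ be the second smallest of these distances.

\begin{estimator}[Potential estimator, $d\ge3$]\label{est:pot}
Set $\gamma=(d-2)/4$. Let $\Pi$ be the probability measure on $\R^d$ with density
\begin{equation}\label{eq:pi}
\pi(\theta)\ \propto\ D_{(2)}(\theta)^{-d}\prod_{i=1}^nD_i(\theta)^{-\gamma}.
\end{equation}
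The estimator $\muh$ is a draw from $\Pi$.
\end{estimator}

The expression is integrable almost surely. Indeed, the data points are distinct, each singularity has order $\gamma<d$, and the decay at infinity has order $d+n\gamma$.

The product in \eqref{eq:pi} is a power of the Gaussian likelihood maximized over the variances. It is infinite at every data point, so maximizing it is useless, but its integral is well behaved. The factor $D_{(2)}^{-d}$ allows two accurate observations to determine the scale of the error.

The factor $d-2$ has classical relatives. It appears in Stein's use of superharmonic functions~\cite{Stein}, and in the weights of Bartlett~\cite{Bar} and Neyman and Scott~\cite{NS} for combining groups of replicates with unknown variances.

\subsection{Population-level properties}

The first lemma is the source of the gain in dimension three and above.

\begin{lemma}\label{lem:sphere}
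Let $d\ge3$ and $\gamma=(d-2)/4$. Fix $\rho>0$ and $\theta$ with $\|\theta\|=t>0$. Let $D=\|\rho U-\theta\|$, where $U$ is uniform on the unit sphere. Then
\begin{enumerate}
\item[(i)] $\E(\rho/D)^\gamma\le\min(1,\rho/t)^\gamma$;
\item[(ii)] $\E(\rho/D)^\gamma\le(1+t^2/\rho^2)^{-\gamma/8}$;
\item[(iii)] $\E[D^{-d/2}(\rho/D)^\gamma]\le Ct^{-d/2}\min(1,\rho/t)^\gamma$.
\end{enumerate}
\end{lemma}

By (ii), every observation gives evidence against every false center, whatever its radius. In lower dimensions we will instead use unimodality, through the function $\Lambda(s)=\sum_i\Pp(R_i\le s)$.

\begin{lemma}\label{lem:unimodal}
For a collection in $\cP_d(n,m)$, the following hold.
\begin{enumerate}
\item[(i)] $\Lambda$ is continuous, $\Lambda(s)/s^d$ is nonincreasing, and $\Lambda(1)\ge m/2$.
\item[(ii)] If $d=2$ and $t\ge1$, then $\int_t^\infty2t^2s^{-3}\Lambda(s)\,ds\le2\ell\Lambda(t)$.
\item[(iii)] $X_i-\mu$ has the law of $T_iV_i$, where $V_i$ is uniform on $B_1$ and independent of $T_i>0$. For a signal, $\Pp(T_i\le4)\ge1/3$.
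\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:prop}.

\section{Performance in three or more dimensions}\label{sec:multi}

Our main bound holds conditionally on the radii. Define
\[
\Phi(t)=\sum_{i=2}^n\log\Big(1+\frac{t^2}{R_{(i)}^2}\Big).
\]

\begin{theorem}\label{thm:main}
Let $d\ge3$, and let the $P_i$ be radially symmetric about $\mu$. For every $t>0$, Estimator~\ref{est:pot} satisfies
\[
\Pp\big(\|\muh-\mu\|>t\mid R\big)\le\exp\Big\{-d\Big(\frac{\Phi(t)}{192}-C\Big)\Big\}.
\]
\end{theorem}

The proof, in Appendix~\ref{app:main}, bounds the numerator and the denominator of $\Pi$ separately, as is standard for Bayes estimators~\cite{Sch,IH}. Here the lower bound on the denominator is deterministic given $R$. No union bound over locations or scales is needed, which is why no logarithm appears.

\begin{corollary}\label{cor:main}
Under the same assumptions, the following hold for every $\delta\in(0,1)$.
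\begin{enumerate}
\item[(i)] With probability at least $1-\delta$, we have $\|\muh-\mu\|\le C_\delta\sqrt{d/W_2}$, where $C_\delta$ depends only on $\delta$.
\item[(ii)] If $k=1+\lceil384/d\rceil\le n$, then $\E\|\muh-\mu\|^2\le Cd/W_k$.
\item[(iii)] If $C\log(2/\delta)\le m\le n$, then with probability at least $1-\delta$,
\[
\|\muh-\mu\|\le Cs_{(m)}\sqrt{\frac{1+d^{-1}\log(2/\delta)}{m}}.
\]
\end{enumerate}
\end{corollary}

Since $s_{(m)}\le\sqrt{2d}\,\sigma_{(m)}$, the bound in (iii) is $O\big(\sigma_{(m)}\sqrt{(d+\log(2/\delta))/m}\big)$. This is the deviation of an average of $m$ Gaussian observations of variance $\sigma_{(m)}^2$. The estimator uses neither $m$ nor $\delta$.

\begin{remark}
Compared with the bound $\sqrt d\,n^{1/(2d)}\sigma_{(Cd\log n)}$ of \cite{PJL}, part (i) removes the factor $n^{1/(2d)}$, needs only two accurate observations, and adds up the information in all the others. In the running examples of that paper, it gives $O(\sigma\sqrt{d/n})$ for i.i.d.\ data and $O(\sqrt d)$ for $\sigma_i=i$. For $\Theta(\log n)$ unit variances, with the rest equal to $n^{2\alpha}$, it gives $O(\sqrt d\min\{n^{\alpha-1/2},(\log n)^{-1/2}\})$.
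\end{remark}

\begin{remark}
Randomization is not essential. Take the center of a smallest ball of $\Pi$-mass at least $2/3$. If the ball of radius $t$ about $\mu$ has mass at least $2/3$, the two balls meet, so this center is within $2t$ of $\mu$. By Markov's inequality, it satisfies Theorem~\ref{thm:main} with error $2t$ and a larger $C$.
\end{remark}

\section{Hybrid estimators in one and two dimensions}\label{sec:hybrid}

In this section the estimator is given $m$ and the unit bound on the signal radii. We proceed in two steps: a pilot estimator finds the cluster of signals, and an estimating equation refines it.

\begin{estimator}[Pilot]\label{est:pilot}
For $d=1$, let $I=\{\theta:|\sum_i\operatorname{sign}(\theta-X_i)|\le10\sqrt n\}$. Among the integers within distance $1/2$ of $I$, let $\mut$ maximize $\#\{i:|X_i-\theta|\le2\}$.

For $d=2$, let $\mut$ be a draw from the density proportional to $\prod_iD_i(\theta)^{-\beta}$, where $\beta=1/(400\ell)$.
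\end{estimator}

The univariate pilot combines the median and the mode, following \cite{CDKL,PJL}. The improvement comes from its analysis, which compares each distant window directly with the central one.

\begin{proposition}\label{prop:pilot}
Let $m\ge C\log(en)$. Uniformly over $\cP_d(n,m)$, with probability at least $0.95$, we have $|\mut-\mu|\le C(1+\xi)\log(e+\xi)$ if $d=1$, and $\|\mut-\mu\|\le2$ if $d=2$.
\end{proposition}

In particular, the pilot error is at most an absolute constant $K\ge2$ when $d=2$, or when $d=1$ and $\xi\le1$.

\begin{estimator}[Hybrid]\label{est:hybrid}
If $d=1$ and $\xi\ge1$, return $\mut$. Otherwise, set $w=4K+8$ and
\[
\psi(x)=xe^{-\|x\|^2/(2w^2)}+\eta\,\frac{x}{(1+\|x\|^2)^{d/2}},
\qquad
\eta=\begin{cases}(m/n)^{1/3},&d=1,\\ \ell^{-1/2},&d=2.\end{cases}
\]
Return a minimizer $\muh_H$ of $\|\sum_i\psi(\theta-X_i)\|$ over $\|\theta-\mut\|\le K$.
\end{estimator}

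The first term of $\psi$ responds to the signals. If many other observations fall near $\mu$ and obscure them, the second term extracts information from those observations. This tradeoff between two scales underlies the balance-finding algorithm of \cite{CV}. We encode it in a single estimating equation.

\begin{theorem}\label{thm:hybrid}
Let $d\in\{1,2\}$ and $C\log(en)\le m\le n$. Uniformly over $\cP_d(n,m)$, with probability at least $0.9$, the hybrid estimator satisfies $\|\muh_H-\mu\|\le C\varepsilon_d(n,m)$.
\end{theorem}

Proposition~\ref{prop:pilot} and Theorem~\ref{thm:hybrid} are proved in Appendix~\ref{app:hybrid}.

\section{Minimax bounds}\label{sec:minimax}

\begin{theorem}\label{thm:lower}
Let $d\ge1$ and $C\log(en)\le m\le n$. For every estimator $\muh$, there is a collection of spherical Gaussians in $\cP_d(n,m)$ under which
\[
\Pp\big(\|\muh-\mu\|\ge c\,\varepsilon_d(n,m)\big)\ge1/4.
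\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Together with Corollary~\ref{cor:main}(iii) and Theorem~\ref{thm:hybrid}, it identifies the minimax error in every dimension, up to constants independent of $n$, $m$, and $d$.

\begin{remark}
For $d=2$, the Gaussian instances in Theorem~\ref{thm:lower} have $W_2\ge c(m-1)$, but force error of order $\ell^{1/4}/\sqrt m$. Thus Corollary~\ref{cor:main}(i) fails in the plane, and the polylogarithmic factor in the bivariate theorem of \cite{CV} cannot be removed entirely. The hard instance spreads the variances over $\Theta(\ell)$ dyadic scales. It is suggested by the failure of Hardy's inequality in two dimensions.
\end{remark}

\section{Computation in high dimensions}\label{sec:comp}

We count operations on real numbers, allowing elementary functions and uniform random draws. In bounded dimension, $\Pi$ can be sampled approximately by importance resampling. In higher dimensions, we apply Estimator~\ref{est:pot} to blocks of coordinates.

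\begin{theorem}\label{thm:comp}
For $d\ge3$, there is a randomized algorithm, without tuning parameters and using a number of operations polynomial in $n$ and $d$, with the following guarantee. For all radially symmetric $P_i$, its error is at most $C\sqrt{d/W_2}$ with probability at least $0.9$.
\end{theorem}

The running time does not depend on the spread of the variances. The degree of the polynomial in our proof (Appendix~\ref{app:comp}) is large, and we do not claim that this algorithm is practical.

\section{Conclusion}

For radially symmetric data in dimension at least three, unknown scales cost only a constant factor and the best single observation. In dimensions one and two the cost is unbounded, and we have found its exact order in the subset-of-signals model for $m\ge C\log(en)$.

Our estimators for $d\le2$ use $m$ and the signal scale, whereas those of \cite{PJL,CV} do not. We leave open whether the exact rates can be attained adaptively in these dimensions. The sharp dependence on the confidence level for $d\le2$, and the sharp rates there for smaller $m$, are also not addressed.

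\begin{thebibliography}{99}
\bibitem{Bar} M.~S. Bartlett. The information available in small samples. \emph{Proc. Cambridge Philos. Soc.}, 32, 1936.
\bibitem{CDKL} F.~Chierichetti, A.~Dasgupta, R.~Kumar, and S.~Lattanzi. Learning entangled single-sample Gaussians. \emph{SODA}, 2014.
\bibitem{CS} S.~Compton and T.~Schramm. Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402, 2026.
\bibitem{CV} S.~Compton and G.~Valiant. Near-optimal mean estimation with unknown, heteroskedastic variances. \emph{STOC}, 2024. arXiv:2312.02417.
\bibitem{CV2} S.~Compton and G.~Valiant. Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730, 2025.
\bibitem{DLLZ} L.~Devroye, S.~Lattanzi, G.~Lugosi, and N.~Zhivotovskiy. On mean estimation for heteroscedastic random variables. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 59, 2023.
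\bibitem{DKLP} I.~Diakonikolas, D.~M. Kane, S.~Liu, and T.~Pittas. Entangled mean estimation in high dimensions. arXiv:2501.05425, 2025.
\bibitem{HSS} Y.~Han, A.~Shetty, and J.~Shkrob. An empirical Bayes perspective on heteroskedastic mean estimation. \emph{COLT}, 2026. arXiv:2603.13499.
\bibitem{IH} I.~A. Ibragimov and R.~Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.
\bibitem{IS} Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{LY} Y.~Liang and H.~Yuan. Learning entangled single-sample Gaussians in the subset-of-signals model. \emph{COLT}, 2020. arXiv:2007.05557.
\bibitem{NS} J.~Neyman and E.~L. Scott. Consistent estimates based on partially consistent observations. \emph{Econometrica}, 16, 1948.
\bibitem{PJL} A.~Pensia, V.~Jog, and P.-L. Loh. Estimating location parameters in entangled single-sample distributions. arXiv:1907.03087, 2019.
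\bibitem{Sch} L.~Schwartz. On Bayes procedures. \emph{Z. Wahrsch. Verw. Gebiete}, 4, 1965.
\bibitem{Stein} C.~M. Stein. Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.}, 9, 1981.
\bibitem{WG} Q.~Wang and C.~Gao. Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749, 2026.
\end{thebibliography}

\appendix

\section{Properties of symmetric distributions}\label{app:prop}

In Appendices~\ref{app:prop}--\ref{app:hybrid}, we choose coordinates so that $\mu=0$. We use the standard Chernoff bounds: a sum $N$ of independent Bernoulli variables with mean $\nu$ satisfies $\Pp(N\le\nu/2)\le e^{-\nu/8}$ and $\Pp(N\ge2\nu)\le e^{-\nu/3}$.

\subsection{Proof of Lemma~\ref{lem:sphere}}

Write $M=\max(\rho,t)$. Newton's shell theorem states that $\E D^{2-d}=M^{2-d}$. By Jensen's inequality,
\begin{equation}\label{eq:newton}
\E D^{-p}\le M^{-p}\qquad(0\le p\le d-2).
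\end{equation}
Taking $p=\gamma$ gives (i).

For (iii), it suffices to show that $\E D^{-p}\le CM^{-p}$ for $p=d/2+\gamma=(3d-2)/4$. If $d\ge6$, then $p\le d-2$ and \eqref{eq:newton} applies. Suppose $d\in\{3,4,5\}$, and put $e=\theta/t$ and $u=\min(\rho,t)/M$. Then $D=M\|U-ue\|$, and
\[
\|U-e\|\le\|U-ue\|+(1-u)\le2\|U-ue\|.
\]
Since $p<d-1$, we have $\E\|U-e\|^{-p}<\infty$, which proves (iii).

For (ii), scale so that $\rho=1$, and let $f(t)=\E D^{-\gamma}$. Since $d-2=4\gamma$, the Laplacian in $\theta$ of $D^{-\gamma}$ is $-3\gamma^2D^{-\gamma-2}$. Both $D^{-\gamma}$ and $D^{-2}$ are decreasing functions of $D$, so for $t<1$,
\[
\E D^{-\gamma-2}\ge\E D^{-\gamma}\,\E D^{-2}\ge\frac{f(t)}{\E D^2}=\frac{f(t)}{1+t^2}.
\]
Hence $(t^{d-1}f')'\le-3\gamma^2t^{d-1}f/(1+t^2)$ on $(0,1)$. In particular, $f$ decreases, and so does $f/(1+t^2)$. Integrating from $0$ gives
\[
\frac{f'(t)}{f(t)}\le-\frac{3\gamma^2}{d}\,\frac{t}{1+t^2}.
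\]
Since $f(0)=1$ and $\gamma\ge d/12$, we obtain $f(t)\le(1+t^2)^{-\gamma/8}$ for $t<1$. Fatou's lemma extends this to $t=1$. For $t>1$,
\[
f(t)=t^{-\gamma}f(1/t)\le t^{-3\gamma/4}(1+t^2)^{-\gamma/8}\le(1+t^2)^{-\gamma/8}.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:unimodal}}

The average of a radially nonincreasing density over $B_s$ is nonincreasing in $s$, which gives (i). For (ii), part (i) gives $\Lambda(tu)\le\min(\Lambda(t)u^2,n)$ for $u\ge1$. The integral is therefore at most
\[
\int_1^\infty\frac2u\min\Big(\Lambda(t),\frac n{u^2}\Big)du=\Lambda(t)\Big(1+\log\frac n{\Lambda(t)}\Big)\le2\ell\Lambda(t).
\]
The representation in (iii) is the layer-cake decomposition of the density. For a signal, $\frac12\le\Pp(R_i\le1)\le\Pp(T_i\le4)+\frac14\Pp(T_i>4)$, so $\Pp(T_i\le4)\ge1/3$. \qed

\section{Proofs for the potential estimator}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

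Condition on $R$, and relabel so that $R_1\le\dots\le R_n$. Define
\[
r=\Big(\sum_{i\ge2}R_i^{-2}\Big)^{-1/2},\qquad
\kappa=\min(1,R_1/r)^\gamma,\qquad
L(\theta)=D_{(2)}(\theta)^{-d}\prod_i\Big(\frac{R_i}{D_i(\theta)}\Big)^\gamma.
\]
Then $\pi=L/\int L$, $r\le R_2$, and $\Phi(r)\le1$. The theorem is trivial for $t<r$, so we consider only $t\ge r$.

\paragraph{The denominator.}
On $B_r$, we have $D_{(2)}\le R_2+r\le2R_2$. The average of $D_i(\theta)^2$ over $\theta\in B_r$ is at most $R_i^2+r^2$. Applying Jensen's inequality to the exponential and then to the logarithm gives
\begin{equation}\label{eq:den}
\int L\ \ge\ \frac{v_dr^d}{(2R_2)^d}\prod_{i=1}^n\Big(1+\frac{r^2}{R_i^2}\Big)^{-\gamma/2}
\ \ge\ C^{-d}v_d\Big(\frac r{R_2}\Big)^d\kappa\ =:\ Z_0 .
\end{equation}
This holds for every realization of the directions.

\paragraph{The numerator.}
We claim that if $\|\theta\|=t\ge r$, then
\begin{equation}\label{eq:num}
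\frac{v_dt^d\,\E L(\theta)}{Z_0}\le C^d(1+\Phi(t))^{d/2+2}e^{-\gamma\Phi(t)/8}.
\end{equation}

First suppose $t\le R_2/2$. Then $D_i\ge R_2/2$ for every $i\ge2$, so $D_{(2)}\ge R_2/2$. Use independence, with Lemma~\ref{lem:sphere}(i) for $i=1$ and Lemma~\ref{lem:sphere}(ii) for $i\ge2$. This gives
\[
\E L(\theta)\le(2/R_2)^d\,\kappa\,e^{-\gamma\Phi(t)/8}.
\]
The left side of \eqref{eq:num} is thus at most $C^d(t/r)^de^{-\gamma\Phi(t)/8}$. Since $\log(1+x)\ge x/2$ on $[0,1]$, we have $(t/r)^2\le2\Phi(t)$, and the claim follows.

Next suppose $t>R_2/2$. Let $J=\{i:R_i\le2t\}$, so that $|J|\ge2$. If $D_{(2)}<t$, the two observations nearest to $\theta$ both belong to $J$. Therefore
\[
D_{(2)}^{-d}\le t^{-d}+\sum_{\substack{i,j\in J\\ i<j}}(D_iD_j)^{-d/2}.
\]
Multiply by $\prod_k(R_k/D_k)^\gamma$ and take expectations. In the term indexed by $(i,j)$, apply Lemma~\ref{lem:sphere}(iii) to $i$ and $j$, and treat the other indices as before. Note that
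\[
\min(1,R_i/t)^\gamma\le2^{\gamma/2}(1+t^2/R_i^2)^{-\gamma/8},
\qquad \min(1,R_1/t)^\gamma\le\kappa.
\]
There are at most $|J|^2$ terms, so
\[
\E L(\theta)\le C^d|J|^2t^{-d}\kappa\,e^{-\gamma\Phi(t)/8}.
\]
The left side of \eqref{eq:num} is thus at most $C^d|J|^2(R_2/r)^de^{-\gamma\Phi(t)/8}$. Now $\Phi(t)\ge(|J|-1)\log(5/4)$ and $\Phi(t)\ge\Phi(R_2/2)\ge R_2^2/(8r^2)$. This proves \eqref{eq:num}.

\paragraph{Integration.}
Since $\gamma\ge d/12$, the right side of \eqref{eq:num} is at most $C^de^{-\gamma\Phi(t)/16}$. For $u\ge r$,
\[
u\Phi'(u)=\sum_{i\ge2}\frac{2u^2}{R_i^2+u^2}\ge\sum_{i\ge2}\frac{2r^2}{R_i^2+r^2}\ge\sum_{i\ge2}\frac{r^2}{R_i^2}=1.
\]
Hence $\Phi(u)\ge\Phi(t)+\log(u/t)$ for $u\ge t\ge r$. By \eqref{eq:den} and polar coordinates,
\[
\Pp(\|\muh\|>t\mid R)\le\frac1{Z_0}\int_{\|\theta\|>t}\E L(\theta)\,d\theta
\le dC^d\int_t^\infty e^{-\gamma\Phi(u)/16}\frac{du}u
\le\frac{16d}{\gamma}C^de^{-\gamma\Phi(t)/16}.
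\]
Using $\gamma\ge d/12$ once more completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

For $2\le k\le n$, let $r_k^{-2}=\sum_{i\ge k}R_{(i)}^{-2}$. We first show that
\begin{equation}\label{eq:rk}
\Phi(t)\ge(k-1)\log\Big(1+\frac{t^2}{(k-1)r_k^2}\Big),
\qquad
\E r_k^2\le\frac{k^2d}{W_k}.
\end{equation}
Split the ranks $2,\dots,n$ into residue classes modulo $k-1$. Within each class, the sum of $R_{(i)}^{-2}$ is at least $r_k^{-2}/(k-1)$. The first inequality follows from $\prod(1+a_i)\ge1+\sum a_i$.

For the second, assume $W_k>0$. Order the observations by $\sigma_i$, and split them into residue classes $G_1,\dots,G_k$ modulo $k$. Each class has $\sum_{G_j}\sigma_i^{-2}\ge W_k/k$. Some class contains none of the $k-1$ smallest radii, so
\[
r_k^2\le\sum_{j=1}^k\Big(\sum_{G_j}R_i^{-2}\Big)^{-1}.
\]
By Cauchy--Schwarz, $(\sum_{G_j}R_i^{-2})^{-1}\le\sum_{G_j}\sigma_i^{-4}R_i^2\big/(\sum_{G_j}\sigma_i^{-2})^2$. The right side has expectation at most $kd/W_k$, which proves \eqref{eq:rk}.

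Theorem~\ref{thm:main} and \eqref{eq:rk} give, for $x>0$,
\begin{equation}\label{eq:tail}
\Pp\big(\|\muh\|^2>x(k-1)r_k^2\mid R\big)\le\min\big\{1,(C/x)^{(k-1)d/192}\big\}.
\end{equation}
For (i), take $k=2$ and $x$ large in terms of $\delta$, and apply Markov's inequality to $r_2^2$. For (ii), the exponent in \eqref{eq:tail} is at least $2$. Integrating gives $\E[\|\muh\|^2\mid R]\le Ckr_k^2$, and $k\le129$.

For (iii), scale so that $s_{(m)}=1$. With probability at least $1-e^{-m/16}\ge1-\delta/2$, at least $m/4$ radii are at most $1$. On this event, $\Phi(t)\ge mt^2/16$ for $t\le1$. Apply Theorem~\ref{thm:main} with $t^2=C'(1+d^{-1}\log(2/\delta))/m$ for a large constant $C'$. The assumption on $m$ ensures that $t\le1$. \qed

\section{Proofs for the hybrid estimator}\label{app:hybrid}

\subsection{Proof of Proposition~\ref{prop:pilot} for $d=1$}

After centering, the integers become a fixed translate of $\mathbb Z$, which we call the grid. Let $\theta_0$ be a grid point with $|\theta_0|\le1/2$. Write $N_\theta=\#\{i:|X_i-\theta|\le2\}$ and $\nu_\theta=\E N_\theta$.

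Since $n\ge m$ is large, we can choose $T^*$ with $\Lambda(T^*)=21\sqrt n$. The statistic $\sum_i\operatorname{sign}(\theta-X_i)$ is nondecreasing in $\theta$, with mean $\operatorname{sign}(\theta)\Lambda(|\theta|)$ and variance at most $n$. Chebyshev's inequality at $0$ and $\pm T^*$ shows that $0\in I\subseteq[-T^*,T^*]$ with probability at least $0.97$. On this event, $\theta_0$ is a candidate, and every candidate has $|\theta|\le T^*+1$.

Let $T=C'(1+\xi)\log(e+\xi)$, where $C'\ge5$ is large. It suffices to show that, with probability at least $0.98$, we have $N_\theta<N_{\theta_0}$ for every grid point with $T\le|\theta|\le T^*+1$.

For such $\theta$, each $P_i$ gives the window at $\theta$ no more mass than the window at $\theta_0$. A signal gives these windows mass at most $1/4$ and at least $1/2$, respectively. Together with unimodality, this yields
\begin{equation}\label{eq:windows}
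\nu_{\theta_0}\ge\nu_\theta+\frac m4,\qquad
\nu_\theta\le\frac{2\Lambda(|\theta|-2)}{|\theta|-2}\le\frac{84\sqrt n}{|\theta|}.
\end{equation}

First consider the windows with $\nu_\theta\le m/100$. With $k=\lceil m/4\rceil$,
\[
\Pp(N_\theta\ge k)\le(e\nu_\theta/k)^k\le2\nu_\theta2^{-m/4}.
\]
The sum of $\nu_\theta$ over the grid is at most $5n$. Also $\nu_{\theta_0}\ge m/2$, so $\Pp(N_{\theta_0}<k)\le e^{-m/16}$. The total failure probability for these windows is at most $10n2^{-m/4}+e^{-m/16}\le0.01$.

Now consider a window with $\nu_\theta>m/100$. It is disjoint from the window at $\theta_0$, so
\[
\E e^{s(N_\theta-N_{\theta_0})}\le\exp\{\nu_\theta(e^s-1)+\nu_{\theta_0}(e^{-s}-1)\}.
\]
Choosing $e^{2s}=\nu_{\theta_0}/\nu_\theta$ and using \eqref{eq:windows} gives
\[
\Pp(N_\theta\ge N_{\theta_0})\le e^{-(\sqrt{\nu_{\theta_0}}-\sqrt{\nu_\theta})^2}\le e^{-cm^2/\nu_\theta}\le e^{-c'|\theta|/\xi}.
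\]
The sum over grid points with $|\theta|\ge T$ is at most $C(1+\xi)e^{-c'T/\xi}$. This is at most $0.01$ when $C'$ is large. \qed

\subsection{Proof of Proposition~\ref{prop:pilot} for $d=2$}

The pilot density is integrable because $\beta<2<n\beta$. Let $N(s)=\#\{i:R_i\le s\}$. We first show that, with probability at least $0.99$,
\begin{equation}\label{eq:counts}
\Lambda(s)/4\le N(s)\le4\Lambda(s)\qquad\text{for all }s\ge1.
\end{equation}
Put $t_0=1$, and choose $t_j$ with $\Lambda(t_j)=2^j\Lambda(1)$ for each $j\ge1$ with $2^j\Lambda(1)<n$. The probability that some $N(t_j)$ lies outside $[\Lambda(t_j)/2,2\Lambda(t_j)]$ is at most $\sum_j2e^{-2^jm/16}\le0.01$. Monotonicity and the bound $N\le n$ then give \eqref{eq:counts}.

Condition on radii satisfying \eqref{eq:counts}. Define
\[
L(\theta)=\prod_i\Big(\frac{R_i}{D_i(\theta)}\Big)^\beta,\qquad
H(t)=\sum_i\log\max(1,t/R_i)=\int_0^tN(s)\frac{ds}s.
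\]
The average of $\log D_i(\theta)$ over the circle $\|\theta\|=t$ is $\log\max(R_i,t)$. Jensen's inequality therefore gives
\begin{equation}\label{eq:den2}
\int L\ge\int_{B_1}L\ge\operatorname{vol}(B_1)\,e^{-\beta H(1)}.
\end{equation}

For the numerator, identify $\R^2$ with $\mathbb C$, and write $(1-z)^{-\beta/2}=1+\sum_{k\ge1}b_kz^k$. The coefficients satisfy
\[
b_k=\frac\beta{2k}\prod_{j=1}^{k-1}\Big(1+\frac\beta{2j}\Big)\le\frac\beta{2k}(ek)^{1/4},
\]
so $\sum_kb_k^2\le2\beta^2$. By Parseval's identity, $\E|1-uU|^{-\beta}\le1+2\beta^2u^2$ for $0\le u\le1$. Apply this with $u=\min(R_i/t,t/R_i)$. For $\|\theta\|=t$, we obtain
\[
\E L(\theta)\le\exp\{-\beta H(t)+2\beta^2V(t)\},\qquad V(t)=\sum_i\min(1,t^2/R_i^2).
\]

Let $t\ge2$ and $G(t)=\int_1^t\Lambda(s)\,ds/s$. By \eqref{eq:counts} and Lemma~\ref{lem:unimodal},
\begin{gather*}
V(t)=\int_t^\infty2t^2s^{-3}N(s)\,ds\le8\ell\Lambda(t),\qquad H(t)-H(1)\ge G(t)/4,\\
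G(t)\ge\frac{\Lambda(t)}{t^2}\int_1^ts\,ds\ge\frac38\Lambda(t),\qquad G(t)\ge\frac m2\log t.
\end{gather*}
The choice $\beta=1/(400\ell)$ gives $2\beta^2V(t)\le\beta G(t)/8$. Hence $\E L(\theta)\le e^{-\beta H(1)}t^{-\beta m/16}$. By \eqref{eq:den2},
\[
\Pp(\|\mut\|>2\mid R)\le\int_2^\infty2t^{1-\beta m/16}\,dt\le0.01,
\]
because $\beta m\ge m/(400\log(en))$ exceeds a large constant. \qed

\subsection{Proof of Theorem~\ref{thm:hybrid}}

If $d=1$ and $\xi\ge1$, the result is Proposition~\ref{prop:pilot}. Otherwise, define
\[
A=\Lambda(1),\qquad \Psi_n(\theta)=\sum_i\psi(\theta-X_i),\qquad \Psi=\E\Psi_n,\qquad Z=\sup_{B_{2K}}\|\Psi_n-\Psi\|.
\]
Write $\psi=\psi_1+\eta\psi_2$ for the two terms in Estimator~\ref{est:hybrid}.

\paragraph{The mean.}
We claim that
\begin{equation}\label{eq:drift}
\langle\Psi(\theta),\theta\rangle\ge c(m+\eta A)\|\theta\|^2\qquad(\theta\in B_{2K}).
\end{equation}
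The field $\psi_1$ is the negative gradient of a radially decreasing function. A convolution of radially nonincreasing functions is radially nonincreasing, since the volume of the intersection of two balls is nonincreasing in the distance between their centers. Thus, in the representation of Lemma~\ref{lem:unimodal}(iii),
\[
\langle\E[\psi_1(\theta-X_i)\mid T_i],\theta\rangle\ge0.
\]
On $B_{w/2}=B_{2K+4}$, the Jacobian of $\psi_1$ is
\[
e^{-\|x\|^2/(2w^2)}(I_d-xx^\top/w^2)\succeq I_d/2.
\]
Since $\E[\psi_1(-X_i)\mid T_i]=0$, the inner product above is at least $\|\theta\|^2/2$ when $T_i\le4$. The total contribution of $\psi_1$ is therefore at least $m\|\theta\|^2/6$.

By symmetry, $F(\theta)=\sum_i\E\psi_2(\theta-X_i)$ has the form $f(\|\theta\|)\theta/\|\theta\|$. We have $\operatorname{div}\psi_2(x)=d(1+\|x\|^2)^{-d/2-1}>0$. Keeping only the observations in $B_1$ shows that $\operatorname{div}F\ge cA$ on $B_{2K}$. The divergence theorem gives $f(t)\ge c'At$ for $t\le2K$, which proves \eqref{eq:drift}.

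\paragraph{The fluctuations.}
For $d\le2$, the Sobolev inequality on $B_{2K}$ gives
\[
Z^2\le C\sum_{|\alpha|\le2}\int_{B_{2K}}\|\partial^\alpha(\Psi_n-\Psi)\|^2.
\]
For $\theta\in B_{2K}$ and $|\alpha|\le2$,
\[
\|\partial^\alpha\psi(\theta-X_i)\|^2\le C\big(e^{-cR_i^2}+\eta^2\min(1,R_i^{-2})^{d-1}\big).
\]
Since $\Lambda(s)\le A\max(1,s)^d$, we have $\sum_i\E e^{-cR_i^2}\le CA$. For $d=2$, Lemma~\ref{lem:unimodal}(ii) gives $\sum_i\E\min(1,R_i^{-2})\le2\ell A$. By independence,
\[
\E Z^2\le\begin{cases}C(A+\eta^2n),&d=1,\\ C(A+\eta^2\ell A)=2CA,&d=2.\end{cases}
\]

\paragraph{The error.}
With probability at least $0.9$, both $\|\mut\|\le K$ and $Z^2\le20\E Z^2$. Then $0$ is feasible in the minimization, and $\muh_H\in B_{2K}$. Since $\Psi(0)=0$,
\[
\|\Psi(\muh_H)\|\le\|\Psi_n(\muh_H)\|+Z\le\|\Psi_n(0)\|+Z\le2Z.
\]
By \eqref{eq:drift}, $\|\muh_H\|\le CZ/(m+\eta A)$. Also $\sqrt A/(m+\eta A)\le1/(2\sqrt{m\eta})$. For $d=2$, the error is therefore at most $C\ell^{1/4}/\sqrt m$. For $d=1$, it is at most
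\[
C\big((m\eta)^{-1/2}+\eta\sqrt n/m\big)=2C\xi^{1/3}.\qquad\qed
\]

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\subsection{The bound $m^{-1/2}$}

Take $m$ observations from $N(\mu,I_d/d)$ and the rest from $N(\mu,nI_d)$. The former are signals, since the median of $\chi_d^2$ is less than $d$. The total precision per coordinate, $v^{-1}$, is at most $2dm$.

Under the prior $\mu\sim N(0,vI_d)$, the posterior is Gaussian with covariance $vI_d/2$. Among balls of a given radius, the one centered at the posterior mean has the largest posterior mass. Hence every estimator satisfies
\[
\Pp\Big(\|\muh-\mu\|\le\frac1{8\sqrt m}\Big)\le\Pp(\chi_d^2\le d/16)\le(e^{15/16}/16)^{d/2}<\frac12.
\]
This proves the theorem for $d\ge3$. It also covers $d\le2$ when $n<36m$, since then $\varepsilon_d(n,m)\le Cm^{-1/2}$.

\subsection{Reduction to mixtures}

Assume from now on that $d\le2$ and $n\ge36m$. We may use $N(\mu,I_d)$ as the signal distribution, since rescaling by $1/\sqrt d$ changes only constants.

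As in \cite{CDKL,PJL,LY}, we draw the variances at random. Let $p$ be a scale mixture of centered spherical Gaussians that gives weight $2m/n$ to $N(0,I_d)$. Sampling from $p(\cdot-\mu)$ produces at least $m$ signals, except with probability $e^{-m/4}\le0.1$.

Suppose two priors on $\mu$ have supports at distance $2t$, and the resulting laws of the sample are within total variation $0.2$. Under the equal mixture of the priors, every estimator has error at least $t$ with probability at least $0.4$. Discarding the instances with too few signals, some fixed Gaussian instance has error at least $t$ with probability at least $0.3$.

\subsection{Bounds from Fisher information}

Let $h=np$ and $\mathcal I=\int\|\nabla h\|^2/h$. By tensorization of the Hellinger distance, the laws of the sample at centers $0$ and $\theta$ are within total variation
\[
\sqrt n\,\big\|\sqrt p-\sqrt{p(\cdot-\theta)}\big\|_{L^2}\le\tfrac12\|\theta\|\sqrt{\mathcal I}.
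\]
The reduction therefore gives a lower bound of $c/\sqrt{\mathcal I}$.

We take $h=\sum_{j\ge0}a_j\phi_j$, where $\phi_j(x)=e^{-\|x\|^2/(2\cdot4^j)}$ and finitely many of the coefficients $a_j\ge0$ are nonzero. With $b_j=\sum_{k\ge j}a_k$, we claim that
\begin{equation}\label{eq:fisher}
\mathcal I\le C\sum_{j:\,a_j>0}2^{j(d-2)}\frac{a_j^2}{b_j}.
\end{equation}
Indeed, put $u_j=\|x\|/2^j$. By Cauchy--Schwarz,
\[
\|\nabla h\|^2=\Big(\sum_ja_j2^{-j}u_j\phi_j\Big)^2
\le\Big(\sum_ju_j\phi_j^{1/2}\Big)\Big(\sum_ja_j^24^{-j}u_j\phi_j^{3/2}\Big).
\]
The first factor is bounded by an absolute constant, because the $u_j$ form a geometric sequence. Moreover, $h\ge b_j\phi_j$ for every $j$, and $\int u_j\phi_j^{1/2}=C2^{jd}$. This proves \eqref{eq:fisher}.

\paragraph{Dimension two.}
Let $J=\lfloor\log_4(n/(9m))\rfloor$. Then $J\ge1$ and $J\ge c\ell$. Choose $a_0$ so that $\int a_0\phi_0=2m$, and set
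\[
a_j=mJ^{-3/2}(J+1-j),\qquad1\le j\le J.
\]
These terms have total mass at most $9m4^J\le n$. Place the remaining mass at an index $J'>J$, so large that its contribution to \eqref{eq:fisher} is at most $m/\sqrt J$.

For $1\le j\le J$, we have $b_j\ge\frac12mJ^{-3/2}(J+1-j)^2$, so $a_j^2/b_j\le2mJ^{-3/2}$. Also $a_0\le m$ and $b_0\ge m\sqrt J/2$. Hence $\mathcal I\le Cm/\sqrt J$, which gives the lower bound $c\ell^{1/4}/\sqrt m$.

\paragraph{Dimension one.}
We use two scales, as in \cite{LY}. Place mass $2m$ at index $0$ and mass $n-2m$ at an index $J\ge1$ with $2^J$ within a factor of two of $(n/m)^{2/3}$. Then $a_J$ has order $m^{2/3}n^{1/3}$, and
\[
\mathcal I\le C(m^2/a_J+2^{-J}a_J)\le Cm^{4/3}n^{-1/3}.
\]
The resulting lower bound is $c\xi^{1/3}$. This proves the theorem whenever $\xi\le\xi_0$, for any fixed constant $\xi_0$.

\subsection{The logarithmic factor in dimension one}

Suppose $\xi>\xi_0$, with $\xi_0$ large. We hide the signals at a random location and apply the second-moment method~\cite{IS}. Set
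\[
t=\frac{\xi\log\xi}{480},\qquad S=20\sqrt n\,t,\qquad\epsilon=\frac{2m}n.
\]
Let $\varphi_s$ denote the $N(0,s^2)$ density, and put $p_\mu(x)=(1-\epsilon)\varphi_S(x-\mu)+\epsilon\varphi_1(x-\mu)$. For $\mu,\mu'\in[t,2t]$, Gaussian integration gives
\begin{align*}
\int\frac{\varphi_S(x-\mu)\varphi_s(x-\mu')}{\varphi_S(x)}\,dx&\le e^{\mu\mu'/S^2}\qquad(s\in\{1,S\}),\\
\int\frac{\varphi_1(x-\mu)\varphi_1(x-\mu')}{\varphi_S(x)}\,dx&=\frac S{\sqrt2}e^{-(\mu-\mu')^2/4}\,\E e^{Y^2/(2S^2)}\le3Se^{-(\mu-\mu')^2/4}.
\end{align*}
Here $Y\sim N((\mu+\mu')/2,1/2)$, and the last step uses $S\ge\max(2t,2)$.

Let $Q$ be the average of $p_\mu^{\otimes n}$ over $\mu$ uniform on $[t,2t]$. We have $4nt^2/S^2=0.01$ and $3n\epsilon^2S=\frac12\log\xi$. For independent $\mu,\mu'$ from this prior,
\[
1+\chi^2(Q\,\|\,\varphi_S^{\otimes n})=\E\Big(\int\frac{p_\mu p_{\mu'}}{\varphi_S}\Big)^n
\le e^{0.01}\,\E\exp\Big(\tfrac12(\log\xi)\,e^{-(\mu-\mu')^2/4}\Big).
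\]
By convexity, $e^{ay}\le1+ye^a$ for $y\in[0,1]$. Also $\E e^{-(\mu-\mu')^2/4}\le4/t$. The right side is therefore at most $e^{0.01}(1+4\sqrt\xi/t)\le1.04$, when $\xi_0$ is large.

It follows that $Q$ is within total variation $0.1$ of $\varphi_S^{\otimes n}$. By symmetry, the same holds for the prior on $[-2t,-t]$. The reduction gives the lower bound $t\ge c\xi\log(e\xi)$. \qed

\section{Proof of Theorem~\ref{thm:comp}}\label{app:comp}

\subsection{Sampling in bounded dimension}

Assume $3\le d<768$, so that constants depending on $d$ are absolute. Write $\rho_{ij}=\|X_i-X_j\|$ and $g(u)=\min(u,1/u)^{1/4}$. Define the probability density
\[
q(\theta)=\frac1{8dv_d\,n(n-1)}\sum_{i\ne j}D_i(\theta)^{-d}g\big(D_i(\theta)/\rho_{ij}\big).
\]
To sample from $q$, choose a uniform pair $(i,j)$ and a uniform direction from $X_i$, and draw $\log(D_i/\rho_{ij})$ from a Laplace distribution. We will show that
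\begin{equation}\label{eq:dom}
\pi\le Bq,\qquad B=Cn^{d+3}.
\end{equation}

On the ball of radius $D_{(1)}(\theta')/n$ about a point $\theta'$, every distance exceeds its value at $\theta'$ by a factor of at most $1+1/n$. Thus $\pi\ge c\pi(\theta')$ on this ball. Since $\pi$ integrates to one,
\begin{equation}\label{eq:local}
\pi(\theta')\le Cn^dD_{(1)}(\theta')^{-d}.
\end{equation}

Fix $\theta$, let $X_i$ be its nearest observation, and put
\[
a=D_i(\theta),\qquad u=\max_{j\ne i}\min(a/\rho_{ij},\rho_{ij}/a).
\]
To prove \eqref{eq:dom}, it suffices to show that $\pi(\theta)\le Cn^{d+1}a^{-d}u^{1/4}$. This follows from \eqref{eq:local} if $u\ge1/(4n)$, so assume otherwise. Each $j\ne i$ is either \emph{near}, with $\rho_{ij}\le ua$, or \emph{far}, with $\rho_{ij}\ge a/u$. Every far point has $D_j(\theta)\ge a/(2u)$.

Suppose there is a near point. Take $\theta'$ at distance $2ua$ from $X_i$. Its distances to $X_i$ and to the near points lie in $[ua,3ua]$. Its distances to the far points lie in $[ua,(1+1/n)D_j(\theta)]$. Hence $\pi(\theta')\ge cu^{-d-2\gamma}\pi(\theta)$, and \eqref{eq:local} gives $\pi(\theta)\le Cn^da^{-d}u^{2\gamma}$. This suffices, since $2\gamma\ge1/2$.

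Suppose instead that all $j\ne i$ are far. Take $\theta'$ at distance $a'=a/(2nu)$ from $X_i$. Then $X_i$ is still the nearest observation, and $D_j(\theta')\le(1+2/n)D_j(\theta)$ for $j\ne i$. Hence $\pi(\theta')\ge c(a/a')^\gamma\pi(\theta)$, and \eqref{eq:local} gives $\pi(\theta)\le Cn^da^{-d}(2nu)^{d-\gamma}$. This also suffices, since $2nu<1$ and $d-\gamma\ge1/4$. We have proved \eqref{eq:dom}.

Now draw $\theta_1,\dots,\theta_M$ independently from $q$, and select one with probability proportional to $\omega=\pi/q$. The normalizing constant of $\pi$ is not needed for this. By Jensen's inequality, the output has density
\[
\pi(\theta)\,\E\frac M{\omega(\theta)+\sum_{k=2}^M\omega(\theta_k)}\ge\pi(\theta)\frac M{B+M-1}.
\]
Its law is therefore within total variation $B/M$ of $\Pi$. We take $M=\lceil B/\tau\rceil$ to obtain accuracy $\tau$.

\subsection{General dimension}

If $d<384$, use this sampler with $\tau=0.05$, and apply Corollary~\ref{cor:main}(i) with $\delta=0.05$.

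If $d\ge384$, partition the coordinates into blocks of sizes $d_b\in[384,768)$. The projection of each $P_i$ onto a block is radially symmetric, with the same marginal variance $\sigma_i^2$. By Corollary~\ref{cor:main}(ii), an exact draw in block $b$ has mean squared error at most $Cd_b/W_2$. The concatenation of these draws has mean squared error at most $Cd/W_2$. Its error is thus at most $C'\sqrt{d/W_2}$ with probability at least $0.95$.

Finally, run the sampler in each block with $\tau=0.05/d$. The outputs can be coupled to agree with the exact draws in all blocks with probability at least $0.95$. The total number of operations is $d^2n^{O(1)}$. \qed

\end{document}
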